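\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lt}{\widetilde{L}}

\begin{document}
\title[The Nonsingular Quartic Binary Moment Problem]{A Short Solution to the Nonsingular \\ Quartic Binary Moment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta=(\beta_{ij})_{i+j\le 4}$ be a real sequence whose $6\times 6$ moment matrix $\M(2)$ is positive definite. R.E. Curto and S. Yoo proved that $\beta$ has a representing measure on $\R^2$ with exactly six atoms. We give a short, self-contained proof. The first atom is placed where it can carry the greatest mass. This forces the remaining moments onto a conic centered at that atom, and one-variable Gaussian quadrature supplies the other five atoms.
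\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Curto and Yoo \cite{CY} that a positive definite quartic moment matrix in two variables comes from a measure with six atoms. The argument has three steps:

\medskip
\noindent (i) we remove from $\M(2)$ the heaviest point mass that leaves it positive semidefinite;

\medskip
\noindent (ii) we observe that the conic attached to the remainder is centered at the removed point and does not pass through it, so that it cannot be a pair of intersecting lines; and

\medskip
\noindent (iii) we find five atoms on this conic by Gaussian quadrature.

\medskip
We first fix notation. Let $\PP_n$ denote the real polynomials in $x,y$ of degree at most $n$, and $\R[t]_n$ those in the single variable $t$. The \emph{Riesz functional} of a real sequence $\beta=(\beta_{ij})_{i+j\le4}$ is the linear map $L:\PP_4\to\R$ with $L(x^iy^j)=\beta_{ij}$. A positive Borel measure \emph{represents} a functional if integration against it agrees with the functional on the whole domain of the latter. A \emph{representing measure} for $\beta$ is one that represents $L$. For $z=(x,y)$ put
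$$
v(z):=(1,x,y,x^2,xy,y^2)^T ,
$$
and write $f\in\PP_2$ as $f=\hat f^{\,T}v$, with $\hat f\in\R^6$. The \emph{moment matrix} $\M(2)$ is defined by
$$
\hat f^{\,T}\M(2)\,\hat g=L(fg)\qquad(f,g\in\PP_2).
$$
Thus $\M(2)$ is positive definite exactly when $L(f^2)>0$ for all nonzero $f\in\PP_2$. Moments of degree at most $6$ define $\M(3)$ in the same way, and $\M(3)$ is a \emph{flat extension} of $\M(2)$ if it extends $\M(2)$ and has the same rank.

L.A. Fialkow and J. Nie \cite{FN} deduced from Hilbert's theorem on ternary quartics that a representing measure exists when $\M(2)$ is positive definite, and they left open whether six atoms suffice. In the projective plane, the bound of six follows from B. Reznick's work on sums of powers \cite{Rez}, which also uses Hilbert's theorem (see \cite{GrW} for a linear-algebraic proof of existence in that setting). There, however, atoms may lie at infinity.

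The problem in $\R^2$ was settled in \cite{CY}, and we follow that paper in beginning with the removal of a point mass. Curto and Yoo remove it at the mean $(\beta_{10},\beta_{01})/\beta_{00}$. This leaves a moment matrix of rank $5$, whose kernel defines a conic. For most conics, the solution of the singular problem \cite{CF2,Fia} provides five more atoms. For two intersecting lines, five atoms need not suffice \cite[Example 5.6]{CF2}. That case occupies nearly all of the final section of \cite{CY}, where a flat extension is built through several subcases with the help of computer algebra, and the measure is then obtained from the flat extension theorem \cite{CF1}.

Our contribution is a choice of the first atom for which this case never arises; we have not found this choice in earlier work on the problem. The other ingredients are known. Reproducing kernels have been used to construct cubature formulas since the work of I.P. Mysovskikh \cite{Mys}. The largest mass available at a given point is a classical object of moment theory (see \cite{DS} for several variables). The existence of five atoms on our conics belongs to the singular theory \cite{CF2,Fia}, and we reprove it by reduction to one variable, a method used extensively by A. Zalar \cite{Zal1,Zal2}. No result from these papers is needed below. The deepest fact we use is the spectral theorem for real symmetric matrices.

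\section{Statement of the Main Result}

When $\M(2)$ is positive definite, set
$$
K(z,w):=v(z)^T\M(2)^{-1}v(w),\qquad k(z):=K(z,z)\qquad(z,w\in\R^2).
$$
For some $c>0$ we have $k(z)\ge c\|v(z)\|^2\ge c(1+\|z\|^2)$, so $k$ attains a positive minimum on $\R^2$.

\begin{theorem}\label{main}
If $\M(2)$ is positive definite, then $\beta$ has a representing measure with exactly $6$ atoms, and $\M(2)$ has a flat extension $\M(3)$.

Moreover, if $a$ is any point at which $k$ is minimal, the measure can be chosen with mass $1/k(a)$ at $a$ and with its other five atoms on an ellipse, a nondegenerate hyperbola, or a pair of parallel lines, symmetric about $a$.
\end{theorem}

The first assertion is \cite[Theorem 2.1]{CY}, and the second describes the measure that our proof constructs. The function $1/k$ is the Christoffel function of $L$. By Proposition \ref{center}(ii) below, $1/k(z)$ is the largest mass that can be removed at $z$ while keeping the moment matrix positive semidefinite. In this sense the atom at $a$ is the heaviest possible.

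\section{Two Tools}

The first tool carries out steps (i) and (ii).

\begin{proposition}\label{center}
Let $\M(2)$ be positive definite and let $a\in\R^2$. Put
$$
u:=\frac1{k(a)},\qquad p:=u\,K(\cdot,a)\in\PP_2,\qquad \Lt(f):=L(f)-uf(a)\quad(f\in\PP_4).
$$
Then:
\begin{enumerate}
\item[(i)] $\Lt(pf)=0$ for all $f\in\PP_2$;
\item[(ii)] $\Lt(f^2)>0$ for all $f\in\PP_2$ that are not scalar multiples of $p$;
\item[(iii)] if $k$ is minimal at $a$, then $p=1-x^2-\varepsilon y^2$, with $\varepsilon\in\{1,-1,0\}$, in suitable affine coordinates with origin at $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $p(a)=1$ and $\hat p=u\,\M(2)^{-1}v(a)$. Therefore
\begin{equation}\label{rep}
L(pf)=uf(a)\qquad(f\in\PP_2),
\end{equation}
which gives (i). It also gives
$$
L\big((f-f(a)p)^2\big)=L(f^2)-2uf(a)^2+uf(a)^2=\Lt(f^2),
$$
and (ii) follows.

For (iii), the symmetry of $K$ yields $\nabla p(a)=\frac u2\nabla k(a)=0$. Hence
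$$
p(z)=1-Q(z-a)
$$
for some quadratic form $Q$. Suppose that $Q\le0$ on $\R^2$. Then $p=1+\ell_1^2+\ell_2^2$ for some $\ell_1,\ell_2\in\PP_1$. For a nonzero $\ell\in\PP_1$ with $\ell(a)=0$, identity \eqref{rep} gives
$$
0=L(p\ell^2)=L(\ell^2)+L\big((\ell_1\ell)^2\big)+L\big((\ell_2\ell)^2\big)>0,
$$
a contradiction. So $Q$ has a positive eigenvalue, and a linear change of variables brings it to the form $x^2+\varepsilon y^2$.
\end{proof}

The second tool is classical Gaussian quadrature. We include the standard matrix proof (cf.\ \cite{GoW}).

\begin{lemma}\label{gauss}
Let $m=2n-1$ or $m=2n-2$, and let $\Lambda$ be a linear functional on $\R[t]_m$ with $\Lambda(g^2)>0$ for all nonzero $g\in\R[t]_{n-1}$. Then $\Lambda$ is represented by a measure on $\R$ with exactly $n$ atoms. If $m=2n-2$, the atoms can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
Let $m=2n-1$. Give $\R[t]_{n-1}$ the inner product $\langle g,h\rangle:=\Lambda(gh)$, and define a symmetric operator $J$ on this space by $\langle Jg,h\rangle:=\Lambda(tgh)$. Then $Jg=tg$ when $\deg g\le n-2$, so $J^i1=t^i$ for $i\le n-1$. Consequently
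$$
\langle J^{i+j+1}1,1\rangle=\langle Jt^i,t^j\rangle=\Lambda(t^{i+j+1})\qquad(0\le i,j\le n-1).
$$
Since also $\langle1,1\rangle=\Lambda(1)$, we get $\Lambda(g)=\langle g(J)1,1\rangle$ for all $g\in\R[t]_m$. If $e_1,\dots,e_n$ is an orthonormal basis with $Je_i=t_ie_i$, it follows that $\sum_i\langle 1,e_i\rangle^2\delta_{t_i}$ represents $\Lambda$. This measure has $n$ atoms, for otherwise a nonzero $g\in\R[t]_{n-1}$ would vanish on its support, giving $\Lambda(g^2)=0$.

Let $m=2n-2$. For $s\in\R$, extend $\Lambda$ by $\Lambda(t^{2n-1}):=s$, and let $\nu_s$ be the measure just constructed. If $\nu_s$ and $\nu_{s'}$ share an atom, then $\nu_s-\nu_{s'}$ is supported on at most $2n-1$ points and annihilates $\R[t]_{2n-2}$. By Lagrange interpolation it is zero, so $s=s'$. Thus a given finite set meets the support of $\nu_s$ for only finitely many $s$.
\end{proof}

\section{Proof of the Main Result}

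Let $a$ minimize $k$, and take $u$, $p$ and $\Lt$ from Proposition \ref{center}. An affine change of coordinates preserves the spaces $\PP_n$ and properties (i) and (ii), so we may assume that $p=1-x^2-\varepsilon y^2$ with $\varepsilon\in\{1,-1,0\}$.

It suffices to represent $\Lt$ by a measure $\tilde\mu$ with at most five atoms, all on the conic $p=0$. Indeed, $\mu:=\tilde\mu+u\delta_a$ then represents $L$ and has at most six atoms. It cannot have fewer, because a nonzero $f\in\PP_2$ would then vanish on its support, giving $L(f^2)=0$. Finally, the matrix $\M(3)$ formed from the moments of $\mu$ is a sum of six positive semidefinite matrices of rank one and contains $\M(2)$, so it is a flat extension.

\medskip
\noindent\textit{Case 1: $\varepsilon=\pm1$.} We use the parametrization of the conic given by
$$
\gamma(t):=\left(\frac{1-\varepsilon t^2}{d(t)},\frac{2t}{d(t)}\right),\qquad d(t):=1+\varepsilon t^2 .
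$$
Define linear maps $\Phi_n:\PP_n\to\R[t]_{2n}$ by $\Phi_nf:=d^n\cdot(f\circ\gamma)$. Then $\Phi_2p=0$, and $\Phi_{i+j}(fg)=(\Phi_if)(\Phi_jg)$ for $f\in\PP_i$, $g\in\PP_j$. The map $\Phi_1$ sends $1,x,y$ to $1+\varepsilon t^2,\,1-\varepsilon t^2,\,2t$, so it is onto. Taking products shows that every $\Phi_n$ is onto. Hence $\ker\Phi_4$ has dimension $15-9=6$. As it contains $p\PP_2$, it equals $p\PP_2$.

By Proposition \ref{center}(i), we can therefore write $\Lt=\Lambda\circ\Phi_4$ for a linear functional $\Lambda$ on $\R[t]_8$. Every nonzero $g\in\R[t]_4$ equals $\Phi_2f$ for some $f\in\PP_2\setminus\R p$, so $\Lambda(g^2)=\Lt(f^2)>0$ by Proposition \ref{center}(ii). Lemma \ref{gauss} represents $\Lambda$ by a measure $\sum_{i=1}^5\rho_i\delta_{t_i}$ with $d(t_i)\ne0$ for all $i$. Then
$$
\tilde\mu:=\sum_{i=1}^5\rho_i\,d(t_i)^4\,\delta_{\gamma(t_i)}
$$
represents $\Lt$.

\medskip
\noindent\textit{Case 2: $\varepsilon=0$.} Now $p=(1-x)(1+x)$. We place two atoms on the line $x=-1$ and three on the line $x=1$. Put
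$$
\Lambda_-(g):=\tfrac12\Lt\big((1-x)g(y)\big)\qquad(g\in\R[t]_3).
$$
Since $(1-x)^2=2(1-x)-p$, parts (i) and (ii) of Proposition \ref{center} give
$$
4\Lambda_-(g^2)=\Lt\big((1-x)^2g(y)^2\big)>0\qquad(0\ne g\in\R[t]_1).
$$
By Lemma \ref{gauss}, $\Lambda_-$ is represented by $\rho_1\delta_{t_1}+\rho_2\delta_{t_2}$ with $t_1\ne t_2$. Set $\nu:=\rho_1\delta_{(-1,t_1)}+\rho_2\delta_{(-1,t_2)}$. For $h\in\PP_3$ we have $h-h(-1,y)\in(1+x)\PP_2$, so Proposition \ref{center}(i) gives
$$
\Lt\big((1-x)h\big)=2\Lambda_-\big(h(-1,\cdot)\big)=\int(1-x)h\,d\nu .
$$
Thus $f\mapsto\Lt(f)-\int f\,d\nu$ vanishes on $(1-x)\PP_3$, which is the kernel of the restriction map $f\mapsto f(1,\cdot)$ from $\PP_4$ onto $\R[t]_4$. Hence there is a linear functional $\Lambda_+$ on $\R[t]_4$ with
\begin{equation}\label{split}
\Lt(f)=\int f\,d\nu+\Lambda_+\big(f(1,\cdot)\big)\qquad(f\in\PP_4).
\end{equation}

Given a nonzero $g\in\R[t]_2$, choose $\ell\in\R[t]_1$ with $2\ell(t_i)=-g(t_i)$ for $i=1,2$, and let $f:=g(y)+(1-x)\ell(y)\in\PP_2$. Then $f$ vanishes at both atoms of $\nu$, and $f(1,\cdot)=g\neq0$, so $f\notin\R p$. By \eqref{split} and Proposition \ref{center}(ii), $\Lambda_+(g^2)=\Lt(f^2)>0$. Lemma \ref{gauss} now represents $\Lambda_+$ by a measure $\sum_{i=3}^5\rho_i\delta_{t_i}$, and \eqref{split} shows that
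$$
\tilde\mu:=\nu+\sum_{i=3}^5\rho_i\delta_{(1,t_i)}
$$
represents $\Lt$. This proves Theorem \ref{main}. \qed

\begin{example}
For the moments of the standard Gaussian measure on $\R^2$, the polynomials $1$, $x$, $y$, $xy$, $(x^2-1)/\sqrt2$, $(y^2-1)/\sqrt2$ are orthonormal. Summing their squares gives $k=2+\frac12(x^2+y^2)^2$. Hence $a=(0,0)$, $u=\frac12$ and $p=1-\frac14(x^2+y^2)$. We recover the familiar formula with mass $\frac12$ at the origin and mass $\frac1{10}$ at each vertex of a regular pentagon inscribed in the circle of radius $2$. By contrast, $K(\cdot,(1,1))=(1+x)(1+y)$, so removing the first atom at $(1,1)$ would lead to a pair of intersecting lines.
\end{example}

\end{document}
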